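# Spherical polytopes, their duals, and tilings of spheres: the dimensions 3 and 7

Claude

*Autonomous unpublished manuscript*

**Abstract.** The facets of a convex polytope in $S^3$ and those of its dual tile $S^2$. We determine the dimensions in which this persists. For $d\ge2$, the facets of every convex polytope in $S^d$ and of its dual can be placed together in $S^{d-1}$ without overlap if and only if $d=3$ or $d=7$. Nothing is assumed about how the facets are placed. For $d=7$ they belong to two explicit tilings of $S^6$. In every odd dimension we also obtain two canonical tilings of the space of orthogonal complex structures, with exact tile volumes.

## 1. Results

A *convex body* $K\subset S^d$ is the intersection of $S^d$ with a closed convex cone in $\mathbb R^{d+1}$ that has interior points and contains no line. Its dual is
$$K^*=\{\nu\in S^d:\langle x,\nu\rangle\le0\text{ for all }x\in K\}.$$
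The body is a *polytope* if the cone is polyhedral. Faces are always nonempty and proper. A face $F$ of a polytope $P$ has the dual face $F^*=P^*\cap F^\perp$, of dimension $d-1-\dim F$.

A *tiling* is a finite cover by nonempty compact sets with disjoint interiors, each of which is the closure of its interior. Call a polytope $P\subset S^d$ **packable** if the facets of $P$ and the facets of $P^*$ have congruent copies in $S^{d-1}$ with pairwise disjoint interiors. Reflections and gaps are allowed.

### Previous results

Ito [I] proved that for every polytope $P\subset S^3$, the facets of $P$ and $P^*$ form two canonical tilings of $S^2$. These tilings appear earlier in the work of Fillastre and Schlenker [FS, Proposition 2.3], who also parametrize them and treat an anti-de Sitter analogue. Both papers use the group structure of $S^3$. I know of no earlier version for higher-dimensional polytopes.

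The octonionic Gauss map used below was introduced for smooth hypersurfaces of $S^7$ in [BFLR], to study constant mean curvature. Its authors note that Hurwitz's theorem confines that construction to $S^3$ and $S^7$. This does not exclude other ways of placing facets in other dimensions.

### New results

**Theorem A.** *Let $d\ge2$. Every polytope in $S^d$ is packable if and only if $d\in\{3,7\}$.*

The positive half has a more precise form. For $d=3$ or $7$, identify $\mathbb R^{d+1}$ with the quaternions or octonions, and $S^{d-1}$ with the imaginary unit sphere. Put
$$\mathcal N(K)=\{(x,\nu)\in K\times K^*:\langle x,\nu\rangle=0\}.$$

**Theorem B.** *Let $d\in\{3,7\}$, and let $\omega(x,\nu)$ be either $\bar x\nu$ or $\nu\bar x$.*

1. *For every polytope $P\subset S^d$, the sets $T_F=\omega(F\times F^*)$, with $F$ a face of even dimension, tile $S^{d-1}$. If $F$ is a facet, $T_F$ is congruent to $F$. If $F$ is a vertex, $T_F$ is congruent to the facet $F^*$ of $P^*$.*
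2. *Suppose two facets of $P$ meet in a $(d-2)$-face $R$ with exterior dihedral angle $\tau$. Their tiles lie on opposite sides of a great $(d-2)$-sphere containing both images of $R$. The two images of each point of $R$ are at distance $\tau$.*
3. *For every convex body $K\subset S^d$, the map $\omega:\mathcal N(K)\to S^{d-1}$ is onto. Each fibre projects bijectively onto a spherically convex subset of $K$, and almost every fibre is a single point.*

For $d=3$, parts 1 and 2 recover the tilings of [FS, I]. Part 2 is the sliding described in [I]. We state it instead of the phrase "non-edge-to-edge" used there, because the simplex with vertices $1,i,j,k$ gives the edge-to-edge tiling by the eight octants.

The tilings extend to all odd dimensions if $S^2$ is read as $SO(4)/U(2)$. For odd $d$, the orthogonal complex structures on $\mathbb R^{d+1}$, that is, the matrices with $J^T=J^{-1}=-J$, form two $SO(d+1)$-conjugacy classes $Z^\pm$. Each is a copy of $SO(d+1)/U(\frac{d+1}2)$. Let $\beta(F)$ be the fraction of the unit sphere of $\operatorname{span}F$ occupied by $F$. Thus a point has $\beta=\frac12$.

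**Theorem C.** *Let $d\ge3$ be odd, let $P\subset S^d$ be a polytope, and let $Z=Z^+$ or $Z^-$. The sets*
$$T_F=\{J\in Z: JF\cap F^*\neq\emptyset\},\qquad \dim F\text{ even},$$
*tile $Z$. The invariant probability measure of $T_F$ is $2\beta(F)\beta(F^*)$.*

For $d=3$, the classes $Z^\pm$ consist of the left and the right multiplications by imaginary unit quaternions, so this is again Ito's pair of tilings. For $d=5$ we get two tilings of $\mathbb{CP}^3$.

Adding the measures gives a proof by dissection of the classical Gauss–Bonnet relation $\sum_{\dim F\text{ even}}\beta(F)\beta(F^*)=\frac12$ (see [AL]). In particular, for odd $d$ the facets of $P$ and $P^*$ have total volume at most that of $S^{d-1}$. So volume does not explain the obstruction in Theorem A. Nor do the facets of $P$ alone:

**Proposition D.** *For every $d\ge2$, the facets of a polytope in $S^d$ have pairwise disjoint congruent copies in $S^{d-1}$.*

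Section 2 proves B, C and D. Sections 3 and 4 prove the negative half of Theorem A, which is the main work. There we construct polytopes close to a hemisphere such that any packings of their facets and dual facets produce, in a limit, a vector cross product on $\mathbb R^d$.

## 2. Construction of the tilings

The first lemma is a conic form of the existence of optimal strategies in a symmetric zero-sum game, with the standard fixed-point proof. The parity argument in the second goes back to Kaplansky [K]. For the orthant, the volume formula in Theorem C agrees with Brandl's formula for random symmetric games [Br].

**Lemma 1.** *Let $J$ be an orthogonal complex structure and $K$ a convex body. Then $\Sigma(J)=\{x\in K:Jx\in K^*\}$ is nonempty and spherically convex. Moreover, $\langle x,Jx'\rangle=0$ for all $x,x'\in\Sigma(J)$.*

*Proof.* Let $B$ be a compact convex base of the cone over $K$, and let $\pi_B$ be the nearest-point projection onto $B$. By Brouwer's theorem, $x\mapsto\pi_B(x+Jx)$ has a fixed point $x\in B$. Then $\langle Jx,y\rangle=\langle Jx,y-x\rangle\le0$ for all $y\in B$, so $x/|x|\in\Sigma(J)$. Convexity is clear. Finally, $\langle x,Jx'\rangle$ and $\langle x',Jx\rangle$ are nonpositive and have sum zero. ∎

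Fix a polytope $P$. Let $(J_u)_{u\in M}$ be a real-analytic family of orthogonal complex structures, with $M$ a compact connected analytic manifold. For a face $F$ and a subspace $W$, define
$$T_F=\{u:J_uF\cap F^*\ne\emptyset\},\qquad \kappa_W(u)=\{x\in W:J_ux\in W^\perp\}.$$
Each $T_F$ is closed. The space $\kappa_W(u)$ is the kernel of a skew form on $W$, so
$$\dim\kappa_W(u)\equiv\dim W\pmod 2. \tag{1}$$

Call $u$ *generic* if $\dim\kappa_W(u)\le1$ whenever $W$ is the span of a face. Assume:

**(G)** For each such $W$, some $u$ satisfies $\dim\kappa_W(u)\le1$.

Then the nongeneric points form a proper analytic subset of $M$. This subset is closed, nowhere dense and of measure zero.

**Lemma 2.** *A generic $u$ lies in exactly one $T_F$. For this face, $\dim F$ is even and $u$ is interior to $T_F$.*

*Proof.* If $u\in T_E$, then $\kappa_{\operatorname{span}E}(u)\neq0$. Genericity and (1) force $\dim E$ to be even.

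Take $x$ in the relative interior of $\Sigma=\Sigma(J_u)$. Since $J_ux\in P^*$ is orthogonal to $x$, we have $x\in\partial P$. The smallest face $F$ containing $x$ contains $\Sigma$. For $x'\in\Sigma$, the vector $J_ux'\in P^*$ is orthogonal to $x$ by Lemma 1, and hence to $F$. Thus $\Sigma\subset\kappa_{\operatorname{span}F}(u)$, and so $\Sigma=\{x\}$.

Let $G^*$ be the smallest face of $P^*$ containing $J_ux$. Then $F\subset G$, and $u\in T_E$ exactly when $F\subset E\subset G$. If $F\ne G$, this interval contains a face of odd dimension, which is impossible. So $u$ lies only in $T_F$. By Lemma 1 the finitely many closed sets $T_E$ cover $M$, so $u$ is interior to $T_F$. ∎

Under (G), the sets $T_F$ with $\dim F$ even therefore cover $M$ and have disjoint interiors. They form a tiling once we know that each is nonempty and that its generic points are dense in it.

**Proof of Theorem B.** We treat $\omega=\bar x\nu$; the other case is symmetric. In the quaternions and octonions (see [Ba]) we have
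$$|xy|=|x||y|,\qquad \bar x(xy)=x(\bar xy)=|x|^2y,\qquad \operatorname{Re}(\bar xy)=\langle x,y\rangle.$$
Hence $J_ux=xu$ is an orthogonal complex structure for each $u\in M=S^{d-1}$. For orthonormal $x,\nu$ we have $\omega(x,\nu)\in S^{d-1}$, and $\omega(x,\nu)=u$ exactly when $\nu=J_ux$. So the two definitions of $T_F$ agree.

(1) Let $W=\operatorname{span}F$, and write $S(W)$ for its unit sphere. The map
$$\omega:S(W)\times S(W^\perp)\to S^{d-1}$$
is an analytic map between manifolds of equal dimension. Its fibre over $u$ is a copy of the unit sphere of $\kappa_W(u)$. By Sard's theorem some fibre is finite, which gives (G).

If $F$ is a facet or a vertex, one argument of $\omega$ is fixed, and $\omega$ is a linear isometry in the other. Then $T_F$ is a full-dimensional polytope congruent to $F$ or $F^*$, respectively.

For the remaining even-dimensional faces, $S(W)\times S(W^\perp)$ is connected, and $\omega$ maps it onto $S^{d-1}$ by the parity relation (1). The preimage of the nongeneric set is therefore a proper analytic subset, and so is nowhere dense. Since $F\times F^*$ is the closure of its interior, generic points are dense in $T_F$.

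(2) Let $\nu,\nu'$ be the outer normals of the two facets. For $x$ in the first facet, $\bar x\nu=-\bar\nu x$ is imaginary. Hence
$$\langle\bar x\nu,\operatorname{Im}(\bar\nu\nu')\rangle=-\langle x,\nu'\rangle\ge0,$$
with equality on $R$. Exchanging $\nu$ and $\nu'$ reverses the nonzero vector $\operatorname{Im}(\bar\nu\nu')$. Also $|\bar x\nu-\bar x\nu'|=|\nu-\nu'|$.

(3) The fibre over $u$ is $\{(x,J_ux):x\in\Sigma(J_u)\}$, so Lemma 1 gives everything except the last assertion. In suitable orthonormal coordinates, $K$ is the radial projection of $K_0\times\{1\}$, with $K_0\subset\mathbb R^d$ compact and convex. For $z$ at distance $1$ from $K_0$, let $p$ be its nearest point in $K_0$. Normalizing the two vectors $(p,1)$ and $(z-p,-\langle p,z-p\rangle)$ gives a Lipschitz map from this convex hypersurface onto $\mathcal N(K)$. By the area formula, almost every fibre of $\omega$ is finite. A finite nonempty convex subset of $K$ is a point. ∎

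**Proof of Theorem C.** Take $M=Z$. Any $J\in Z$ has subspaces of every dimension on which its skew form has kernel of dimension at most one: take a complex subspace, adding a line if necessary. Since $SO(d+1)$ is transitive on subspaces of a given dimension, (G) holds.

Let $\dim F$ be even and $W=\operatorname{span}F$. Every orthonormal pair has the form $(x,Jx)$ for some $J\in Z$, so $T_F\ne\emptyset$. Take $J_0\in T_F$, with $x\in F$ and $\nu=J_0x\in F^*$. Define
$$\Psi(g,h)=ghJ_0(gh)^{-1},\qquad g\in SO(W)\times SO(W^\perp),\quad h\in SO(\{x,\nu\}^\perp).$$

This map is onto $Z$. Indeed, given $J$, relation (1) provides a unit vector $x'\in\kappa_W(J)$. After replacing $x'$ by $-x'$ if necessary, some $g$ sends $(x,\nu)$ to $(x',Jx')$. Then $g^{-1}Jg$ and $J_0$ agree on $\operatorname{span}(x,\nu)$ and induce the same orientation on its complement. They are therefore conjugate by some $h$.

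As $\Psi$ is analytic on a connected manifold, $\Psi(g,h)$ is generic for a dense set of $(g,h)$. Consider the open set on which $gx$ and $g\nu$ are relatively interior to $F$ and $F^*$. It maps into $T_F$ and has the identity in its closure. So $J_0$ is a limit of generic points of $T_F$, and we have a tiling.

Now choose $J\in Z$ at random, and choose one of the two unit vectors $x\in\kappa_W(J)$ by a fair coin. The law of $(x,Jx)$ is invariant under the stabilizer of $W$ in $SO(d+1)$. This group is transitive on $S(W)\times S(W^\perp)$, so the law is uniform. Thus $(x,Jx)\in F\times F^*$ with probability $\beta(F)\beta(F^*)$. This event occurs exactly when $J\in T_F$ and the coin picks the one correct sign. ∎

**Proof of Proposition D.** Fix $e$ in the interior of $P^*$. Map the facet with outer normal $\nu$ into $e^\perp$ by reflection in $(\nu+e)^\perp$:
$$x\mapsto x+t(\nu+e),\qquad t=-\frac{\langle x,e\rangle}{1+\langle\nu,e\rangle}>0.$$
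If two images coincide, then $(x-x')+(t\nu-t'\nu')=(t'-t)e$. Taking squared norms gives
$$|x-x'|^2-2t'\langle x,\nu'\rangle-2t\langle x',\nu\rangle+2tt'(1-\langle\nu,\nu'\rangle)=0.$$
All four terms are nonnegative, so $\nu=\nu'$. ∎

## 3. A test polytope

In this section and the next, $d\ge4$ and $0<\eta\le1/20$. For a face $G$ of a Euclidean polytope $Q\subset\mathbb R^d$, let $N_G$ be its outer normal cone. If $G$ is a 2-face with a vertex $q$, let $\alpha_{G,q}$ be its angle at $q$. The dihedral angle of $N_q$ along $N_G$ is $\pi-\alpha_{G,q}$.

**Lemma 3.** *There exist a $d$-polytope $Q\subset\mathbb R^d$, finitely many linear 2-planes $\Pi_j$, distinct unit vectors $u_1,\dots,u_\ell$, and numbers $r\in(0,1)$, $h=\sqrt{1-r^2}$ and $\theta=\pi/m$, with $m\ge3$ an integer, such that:*

- **(Q1)** *Every unit vector is within $\eta$ of some $u_i$. Every orthonormal pair is within $\eta$, vector by vector, of an orthonormal basis of some $\Pi_j$.*
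- **(Q2)** *$Q$ has pairwise disjoint "large" facets $D_i$ with outer normals $u_i$. The facet $D_i$ lies between the $(d-1)$-balls in its hyperplane with centre $hu_i$ and radii $(1-\eta)r$ and $(1+\eta)r$.*
- **(Q3)** *All other facets, called "small", are simplices of diameter less than $\eta r$.*
- **(Q4)** *Each $\Pi_j$ contains a regular $m$-gon inscribed in its unit circle whose vertices and edges are vertices and edges of $Q$. For each of these vertices $q$, the cone $N_q$ contains all vectors making an angle at most $\theta$ with $q$.*
- **(Q5)** *If $\sum k_{G,q}\alpha_{G,q}\in\pi\mathbb Z$ with integers $k_{G,q}$, then $k_{G,q}$ depends only on $G$.*

Since the large facets are disjoint, every other face lies in a small facet. In particular, all 2-faces are triangles.

*Proof.* **The initial configuration.** As $d\ge4$, we can choose planes satisfying (Q1) whose unit circles $\Gamma_j$ are pairwise disjoint. Choose the $u_i$ off these circles. Take $r$ so small that the caps $\{x\in S^{d-1}:\langle x,u_i\rangle\ge h\}$ are disjoint from each other and from the circles. Let $H_i=\{\langle x,u_i\rangle=h\}$, and let $X$ be the sphere with the open caps removed.

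For large $m$, form a finite set $V\subset X$ consisting of:

- the vertices of a regular $m$-gon on each $\Gamma_j$;
- a $\theta$-dense subset $V_i$ of each rim $S^{d-1}\cap H_i$;
- *free* points, lying off the rims and at angular distance more than $2\theta$ from all the $\Gamma_j$.

Choose the free points so that $V\to X$ in the Hausdorff metric as $m\to\infty$.

For large $m$, the polytope $\operatorname{conv}V$ has $0$ in its interior. It satisfies (Q2) with room to spare, since $D_i=\operatorname{conv}V_i$ contains the ball of radius $r-\theta$. It satisfies (Q4), since every point of $V\setminus\Gamma_j$ is at angular distance more than $2\theta$ from $\Gamma_j$.

We claim that the largest diameter of the other facets tends to zero. The polytopes converge to the truncated ball $\operatorname{conv}X$, whose only faces of positive diameter are the discs in the $H_i$. Suppose a sequence of other facets has diameters bounded below. Along a subsequence, their outer normals then tend to some $u_i$. Write these normals as $u_i\cos t+a\sin t$, with $a\perp u_i$ a unit vector, $t>0$ and $t\to0$.

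Write a point of such a facet as $(h-s)u_i+y$, with $s\ge0$ and $y\perp u_i$. Comparison with a point of $V_i$ within $\theta$ of $hu_i+ra$ gives
$$\langle y,a\rangle\ge r-\theta+s\cot t.$$
Hence $s\le\tan t$ and $|y|^2\le1-(h-s)^2=r^2+o(1)$. It follows that $|y-ra|\to0$ uniformly on the facet. So the diameter tends to zero, a contradiction.

Fix $m$ so large that these facets have diameter less than $\eta r$, and less than half of every distance between two of the circles and rims.

**The perturbation.** Keep the $m$-gons fixed. Let the points of $V_i$ move in $H_i$, and let the free points move in $\mathbb R^d$. On a small connected open neighbourhood $U$ of the initial configuration, all points remain vertices, $0$ remains interior, and (Q2) and (Q4) persist. The diameter bounds also persist, because the vertices of a new facet come from a single old facet.

For almost every configuration in $U$, any $d$ points of one $V_i$ are affinely independent, and no free point lies in the affine hull of $d$ or fewer other points.

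The nonfree vertices of a small facet belong to a single $m$-gon or a single $V_i$. In the first case there are at most two, because $0$ is interior. In the second case they lie in a proper face of $D_i$, so there are at most $d-1$. In both cases they are affinely independent. A minimal affine dependence among the vertices of the facet would involve at most $d+1$ points, including a free one, which is excluded. This proves (Q3).

**Independence of the angles.** Call a triple in $V$ *admissible* if it contains a free point or lies in one $V_i$. By the preceding paragraph, the vertex set of every 2-face is admissible.

Consider an analytic function $f=\sum k_{G,q}\alpha_{G,q}$ on $U$, where $G$ runs over all admissible triples and the coefficients are integers. Suppose the coefficients $k_a,k_b,k_c$ of some triple $\{a,b,c\}$ are not all equal. It suffices to show that $f$ is nonconstant. Then (Q5) fails only on a countable union of null sets.

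Label the triple so that $c$ moves in an affine space $L$ containing $a$ and $b$, where $L=\mathbb R^d$ or $L=H_i$. Fix all points other than $c$ at their initial positions on the sphere. No three of them are collinear. As a function of $c$, the expression $f$ is analytic on $L$ minus the lines through pairs of the other points. This set is connected because $\dim L\ge3$. So if $f$ is constant on $U$, it is constant on this set.

Take $c_0$ in the open segment $ab$ and on none of the other lines. Put $c=c_0+tv$, where $v$ is a unit vector parallel to $L$ and perpendicular to $ab$. The terms of $f$ from all other triples are analytic at $t=0$. Our triple contributes
$$k_c\pi+(k_a-k_c)\arctan\frac{|t|}{|c_0-a|}+(k_b-k_c)\arctan\frac{|t|}{|c_0-b|}.$$
This must be differentiable at $t=0$, so
$$\frac{k_a-k_c}{|c_0-a|}+\frac{k_b-k_c}{|c_0-b|}=0.$$
Since this holds for all but finitely many $c_0$, we get $k_a=k_b=k_c$, a contradiction. ∎

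The normal cones of $Q$ fit together in only one way.

**Lemma 4.** *Suppose $g_q\in O(d)$ is given for each vertex $q$ of $Q$, and the cones $g_qN_q$ have disjoint interiors. Then all the $g_q$ are equal.*

*Proof.* The cones cover $\mathbb R^d$, since their solid angles add up to the full angle.

Fix a 2-face $G$ with a vertex $a$, and put $W=\operatorname{span}g_aN_G$. Choose $y$ in the relative interior of $g_aN_G$, avoiding the span of every face of every cone unless that span contains $W$. Such points are dense in $g_aN_G$.

Near $y$, every cone $g_qN_q$ containing $y$ is the product of $W$ with a planar sector. Either the sector is a half-plane, or its angle is $\pi-\alpha_{G',q}$, where $G'$ is a 2-face with $y\in g_qN_{G'}$. These angles add up to $2\pi$, and the pair $(G,a)$ occurs. By (Q5), the pair $(G,b)$ occurs for every vertex $b$ of $G$. Thus $y\in g_bN_G$. By density and symmetry,
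$$g_aN_G=g_bN_G.$$

Now let $[a,b]$ be an edge. The map $g_a^{-1}g_b$ preserves each facet $N_G$ of the pointed $(d-1)$-dimensional cone $N_{[a,b]}$. It therefore fixes every extreme ray of this cone, and hence fixes $(a-b)^\perp$ pointwise. It cannot be the reflection in this hyperplane, since then $g_aN_a$ and $g_bN_b$ would overlap. So $g_a=g_b$, and the lemma follows because the graph of $Q$ is connected. ∎

## 4. Packings force a cross product

For $\varepsilon>0$ define the polytope
$$P_\varepsilon=\{(y,t)\in S^d\subset\mathbb R^d\times\mathbb R:\ t+\varepsilon\langle q,y\rangle\le0\text{ for all }q\in Q\}.$$
Its facet corresponding to a vertex $q$ of $Q$ generates the cone $\{(y,-\varepsilon\langle q,y\rangle):y\in N_q\}$. This cone is congruent to $M_qN_q$, where
$$M_q=(I+\varepsilon^2qq^T)^{1/2}=I+O(\varepsilon^2).$$
The dual $P_\varepsilon^*$ is the radial projection of $\varepsilon Q\times\{1\}$. By (Q2), its facet corresponding to $D_i$ contains a spherical cap of radius $(1-\eta)r\varepsilon+O(\varepsilon^3)$.

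Given an alternating 3-form $\varphi$ on $\mathbb R^d$, define $a\times b$ by $\langle a\times b,c\rangle=\varphi(a,b,c)$. Put $\|\varphi\|=\max_{|a|=|b|=1}|a\times b|$. The maximum is attained at an orthonormal pair.

**Proposition 5.** *If $P_\varepsilon$ is packable for a sequence $\varepsilon\to0$, then some alternating 3-form satisfies*
$$\|\varphi\|\le\frac1{1-2\eta},\qquad |a\times u_i|\ge\frac{1-3\eta}{1+\eta}\,|a|\quad\text{for all }i\text{ and all }a\perp u_i.$$

*Proof.* The polytope $Q$ stays fixed, and we pass to subsequences freely. A packing gives cones $C_q=L_qN_q$, where $L_q=g_qM_q$ and $g_q\in O(d)$. It also gives caps $B_1,\dots,B_\ell\subset S^{d-1}$ of radius $(1-\eta)r\varepsilon+O(\varepsilon^3)$. The caps and the sets $C_q\cap S^{d-1}$ have pairwise disjoint interiors.

**Step 1: linearization.** We may assume that the $g_q$ converge and that $g_{q_*}=I$ for a fixed vertex $q_*$. The limiting cones have disjoint interiors, so Lemma 4 gives $g_q\to I$ for all $q$.

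Write $g_q=\exp X_q$, with $X_q$ skew and $X_q\to0$. Set $\delta=\max(\varepsilon,\max_q\|X_q\|)$. We may assume that $X_q/\delta\to A_q$ and $\varepsilon/\delta\to\lambda\in[0,1]$. Then
$$L_q=I+\delta A_q+o(\delta),\qquad A_{q_*}=0.$$
If $\lambda=0$, some $A_q$ is nonzero.

**Step 2: neighbouring cones slide along their common wall.** Let $[q,p]$ be an edge and $n=(p-q)/|p-q|$. This is the outer normal of $N_q$ along the wall $N_{[q,p]}$. Let $y$ be relatively interior to the wall. If
$$\langle A_py,n\rangle<s<\langle A_qy,n\rangle$$
for some $s$, then $y+\delta sn$ is eventually interior to both $C_p$ and $C_q$. Hence $\langle(A_p-A_q)y,n\rangle\ge0$ on the wall.

The vector field $y\mapsto A_qy$ is divergence-free and tangent to the unit sphere. So its total flux through the walls of $N_q$ inside the unit ball is zero. Summing over $q$ gives
$$\sum_{[q,p]}\int_{N_{[q,p]}\cap\{|y|\le1\}}\langle(A_p-A_q)y,n\rangle\,dy=0.$$
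Every integrand therefore vanishes. The wall spans $n^\perp$ and $A_p-A_q$ is skew, so
$$(A_p-A_q)(p-q)=0\quad\text{for every edge }[q,p]. \tag{2}$$

**Step 3: the slides come from one 3-form.** Let $p_0,\dots,p_{d-1}$ be the vertices of a small facet. For $1\le i<d$, put $e_i=p_i-p_0$ and $Y_i=A_{p_i}-A_{p_0}$. Complete the $e_i$ to a basis with a vector $e_d$.

Since the facet is a simplex, (2) gives $Y_ie_j=-Y_je_i$ for all $i,j<d$. Thus $\langle Y_ie_j,e_k\rangle$ is antisymmetric in $j,k$, and is antisymmetric in $i,j$ when $j<d$. These numbers are therefore the components $\varphi(e_i,e_j,e_k)$, $i<d$, of an alternating 3-form. For this form,
$$(A_p-A_q)y=(p-q)\times y$$
for all vertices $p,q$ of the facet and all $y$.

Suppose two small facets share a $(d-2)$-face. The difference of their 3-forms vanishes when contracted with any vector parallel to that face. It descends to a 3-form on a two-dimensional quotient, so it is zero.

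Any two small facets are joined by a chain of such adjacencies. Indeed, the sphere $\partial Q$ remains connected after we remove the disjoint convex cells $D_i$, and then the faces of dimension at most $d-3$. So a single form $\varphi$ works for all small facets. Every edge lies in a small facet, and hence $A_qy=(q-q_*)\times y$ for all vertices $q$. In particular,
$$\lambda=0\ \Longrightarrow\ \varphi\ne0. \tag{3}$$
After rotating the whole packing by $\exp(\delta\,q_*\times\cdot)$, we have
$$L_qy=y+\delta\,q\times y+o(\delta)|y|. \tag{4}$$

**Step 4: the closed chains bound $\varphi$ from above.** Fix $\Pi=\Pi_j$ with an oriented orthonormal basis $a,b$. The vector $w=a\times b$ is perpendicular to $\Pi$ and depends only on the oriented plane. We show that
$$|w|\le\lambda. \tag{5}$$

Let $q_k$, $k\in\mathbb Z/m$, be the vertices of the $m$-gon in positive order. Put $n_k=(q_{k+1}-q_k)/|q_{k+1}-q_k|$. Then
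$$q_k\times n_k=q_{k+1}\times n_k=w\cos\theta.$$

Choose a unit vector $\mu_k$ such that $\langle\mu_k,\cdot\rangle$ is nonpositive on $C_{q_k}$ and nonnegative on $C_{q_{k+1}}$. Any limit of $\mu_k$ separates $N_{q_k}$ from $N_{q_{k+1}}$, so $\mu_k\to n_k$. For $y$ in their common wall,
$$\langle\mu_k,L_{q_k}y\rangle\le0\le\langle\mu_k,L_{q_{k+1}}y\rangle.$$
By (4), both outer expressions equal $\langle\mu_k-\delta w\cos\theta,y\rangle+o(\delta)$. The wall spans $n_k^\perp$, which contains $\Pi^\perp$. Hence the $\Pi^\perp$-component of $\mu_k$ is $\delta w\cos\theta+o(\delta)$, for every $k$. Its $\Pi$-component therefore has squared length $1-\delta^2|w|^2\cos^2\theta+o(\delta^2)$.

The $\Pi$-components tend to the $n_k$, so the $m$ angles between consecutive ones add up to exactly $2\pi$. One of these angles is at most $2\theta$. For the corresponding $k$,
$$|\mu_k-\mu_{k+1}|^2\le4\sin^2\theta\,\bigl(1-\delta^2|w|^2\cos^2\theta\bigr)+o(\delta^2). \tag{6}$$

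On the other hand, let $q=q_{k+1}$. The map $M_q$ stretches $q$ by $\sqrt{1+\varepsilon^2}$ and fixes $q^\perp$. By (Q4), $C_q$ contains a circular cone of half-angle $\theta_\varepsilon$, where $\tan\theta_\varepsilon=\tan\theta/\sqrt{1+\varepsilon^2}$. Its unit axis $z$ satisfies $\langle\mu_k,z\rangle\ge\sin\theta_\varepsilon$ and $\langle\mu_{k+1},z\rangle\le-\sin\theta_\varepsilon$. Therefore
$$|\mu_k-\mu_{k+1}|^2\ge4\sin^2\theta_\varepsilon=\frac{4\sin^2\theta}{1+\varepsilon^2\cos^2\theta}\ge4\sin^2\theta\,(1-\varepsilon^2\cos^2\theta). \tag{7}$$
Comparing (6) and (7) and dividing by $\delta^2$ proves (5).

By (Q1) and (5), $\|\varphi\|\le\lambda+2\eta\|\varphi\|$. Together with (3), this shows that $\lambda>0$. Replace $\varphi$ by $\varphi/\lambda$. Then
$$L_qy=y+\varepsilon\,q\times y+o(\varepsilon)|y|,\qquad \|\varphi\|\le\Lambda:=\frac1{1-2\eta}\le\frac{10}9. \tag{8}$$

**Step 5: locating the gaps.** Let $z\in S^{d-1}$. For $q\in Q$, let $y(q)$ be the solution of $y+\varepsilon\,q\times y=z$. It exists uniquely and depends continuously on $q$, because $q\times\cdot$ is skew. By Brouwer's theorem, $q\mapsto\pi_Q(q+y(q))$ has a fixed point, where $\pi_Q$ is the nearest-point projection. Thus
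$$z=y+\varepsilon\,q\times y,$$
where $q$ belongs to the face of $Q$ on which $\langle\cdot,y\rangle$ is maximal. Since $q\times y\perp y$, we have $|y|=1+O(\varepsilon^2)$. There are two cases, with error terms uniform in $z$.

*(a) The face is not a large facet.* By (Q3), it has a vertex $p$ with $|p-q|<\eta r$. Then $y\in N_p$, so $L_py\in C_p$. By (8),
$$|z-L_py|\le\Lambda\eta r\varepsilon+o(\varepsilon).$$

*(b) The face is $D_i$.* Then $y=|y|u_i$. By (Q2), $z$ is within $O(\varepsilon^2)$ of $u_i+\varepsilon\Omega_i$, where
$$\Omega_i=\{a\times u_i:\ a\perp u_i,\ |a|\le(1+\eta)r\}\subset u_i^\perp.$$

**Step 6: the dual facets bound $\varphi$ from below.** Let $B_k'$ be the cap concentric with $B_k$ of radius $(1-3\eta)r\varepsilon$. Its points are at distance at least $2\eta r\varepsilon+o(\varepsilon)$ from every $C_p$. Since $\Lambda<2$, for small $\varepsilon$ they all fall under case (b). The cap is connected and the $u_i$ are distinct, so one index $i=i(k)$ serves for all of $B_k'$.

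Along a subsequence, $i(k)$ is constant and $(B_k'-u_{i(k)})/\varepsilon$ converges to a $(d-1)$-ball of radius $(1-3\eta)r$ contained in $\Omega_{i(k)}$. Two caps with the same index would give two such balls with disjoint interiors in one $\Omega_i$. This is impossible, because
$$\operatorname{diam}\Omega_i\le2\Lambda(1+\eta)r<4(1-3\eta)r.$$

So $k\mapsto i(k)$ is a permutation of $\{1,\dots,\ell\}$, and every $\Omega_i$ contains a ball of radius $(1-3\eta)r$. Since $\Omega_i$ is convex and symmetric about $0$, it contains the ball of that radius centred at $0$. Hence all singular values of the map $a\mapsto a\times u_i$ on $u_i^\perp$ are at least $(1-3\eta)/(1+\eta)$. ∎

**Proof of Theorem A.** For $d=3$ and $d=7$, apply Theorem B(1). For $d=2$, the octant triangle and its dual have total perimeter $3\pi>2\pi$, so the triangle is not packable.

Let $d\ge4$, and suppose every polytope in $S^d$ is packable. Apply Lemma 3 and Proposition 5 for a sequence $\eta\to0$. The resulting forms are bounded, so a subsequence converges to an alternating 3-form $\varphi$. By (Q1) and the two bounds of Proposition 5, this form satisfies $|a\times b|=1$ for every orthonormal pair. Thus for all $a,b$,
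$$a\times b\perp a,b,\qquad |a\times b|^2=|a|^2|b|^2-\langle a,b\rangle^2.$$
These identities show that the bilinear product
$$(s,a)(t,b)=(st-\langle a,b\rangle,\ sb+ta+a\times b)$$
on $\mathbb R\oplus\mathbb R^d$ satisfies $|xy|=|x||y|$. Hurwitz's theorem [H] (see also [Ba]) states that a Euclidean space with such a product has dimension $1$, $2$, $4$ or $8$. Since $d\ge4$, we conclude that $d=7$. ∎
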